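\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\delta_P}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\langle V\rangle}

\begin{document}

\begin{center}
{\Large\bf Exact horizon singularities induced by the Liouville interaction on the BTZ spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent In the Liouville-type theory obtained by angular reduction of the BTZ spacetime, Park found that the zero mode gives an infalling observer an energy density of order $\dP^{-2}$ at $r=r_H+\dP$. We compute this energy density with all modes included and non-perturbatively in the interaction, for a two-parameter family of static states. The $\dP^{-2}$ term is that of the free field. The interaction adds a singularity of its own, $\dP^{-1-s}$, and we determine $s$ exactly. There are states in which this singularity is the leading one. When the kinetic coefficient is constant, there is a curve of states whose free stress tensor is regular, and a stable interaction of any strength makes all of them singular except the Hartle--Hawking state.
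\end{abstract}

\section{Introduction}

Most of what is known about the energy met by an observer falling into a black hole comes from free fields on a fixed background. Black hole complementarity \cite{STU} assumes that nothing unusual happens to this observer, and the arguments of \cite{BPZ,AMPS} have put the assumption in doubt. It is therefore useful to know what an interaction does near the horizon, in a model where it can be treated exactly.

Park \cite{Park} proposed such a model, the Liouville-type theory that results from the angular ADM reduction \cite{Park2} of the BTZ spacetime \cite{BTZ}. He considered the energy density
\begin{equation}
\eps=\langle T_{ab}\rangle\,\dot x^a\dot x^b \label{eps}
\end{equation}
along an infalling geodesic, in the Schwarzschild (Boulware) vacuum. Keeping only the zero mode, he obtained a value of order $\dP^{-2}$ at the stretched horizon $r=r_H+\dP$, and attributed it to the interaction. The renormalization and the contribution of the other modes were left open.

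For free fields, a $\dP^{-2}$ divergence at temperatures other than the Hawking temperature is well known \cite{CF,LHA,Akh}. With interactions, loop corrections have been computed near black hole and Rindler horizons \cite{Em,DB}, and trans-Planckian energies have been reported for one-loop corrected time-dependent solutions \cite{NP}. Nomura and Yoshida \cite{NY} recently found that the dynamical mass of the large-$N$ Gross--Neveu model diverges at the horizon in the Boulware state. We know of no determination of the singular terms of (\ref{eps}) in an interacting theory that avoids both a loop expansion and a large-$N$ limit.

In this work we give one for Park's model, with either sign of the kinetic term. The coefficient of $\dP^{-2}$ turns out not to depend on the coupling, so this term is not an effect of the interaction. The interaction does produce a divergence, of order $\dP^{-1-s}$ with an explicit $s<1$. In the Schwarzschild vacuum $s=2/r_H$, with a logarithmic correction. We then exhibit states in which the $\dP^{-2}$ term cancels and the interaction is responsible for the leading divergence.\footnote{The cancellation of a thermal divergence against the gradient of a classical field occurs in Zaslavskii's solutions of dilaton gravity \cite{Zas}.}

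We use the probabilistic construction of the exponential interaction \cite{HK,RV} and, for the timelike sign, its Coulomb gas form (see \cite{Chat} for recent rigorous work). At high temperature the exponent $s$ freezes. The mechanism is the one found by Baverez and Wong \cite{BW} for fusion in Liouville conformal field theory.

Section 2 recalls the reduced action and specifies the states. Section 3 states and derives the results, and section 4 discusses their scope. Bounds on the Green function are proved in the appendix.

\section{Review of the $\varphi$-reduction}

In \cite{Park,Park2} the 3D metric is split along the angle $\varphi$, a Weyl factor $e^{2\rho(t,r)}$ is kept as the dynamical field, and the 2D metric is fixed to
\begin{equation}
ds^2=f\,(-dt^2+dx^2),\qquad f=\frac{r^2-r_H^2}{l^2},\qquad x=\int_r^{r_W}\frac{dr}{f}.
\end{equation}
We put a Dirichlet wall at an arbitrary radius $r_W>r_H$. The horizon is at $x=\infty$, where $f\propto e^{-2\kappa x}$ with $\kappa=r_H/l^2=2\pi T_H$. A prime denotes $d/dx$.

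We take the reduced action as given and write it as
\begin{equation}
S=\int dt\,dx\,\Big[\frac{\s w}{2}\big((\partial_t\rho)^2-(\partial_x\rho)^2\big)-\la f m\,e^{2\rho}\Big],\qquad \s=\pm1. \label{act}
\end{equation}
The action of \cite{Park} is $-S$ with $\s=-1$, $w=r/4\pi$, $m=r$ and $\la=1/8\pi l^2$. The overall sign in (\ref{act}) is the one that reproduces the signs in the zero-mode Hamiltonian used there. We call $\s=-1$ the timelike theory and $\s=+1$, $\la>0$ the stable theory.

We allow any smooth positive $m(r)$ and two choices of $w$: the \emph{reduced weight} $w=r/4\pi$, and the \emph{constant weight} $w=w_H\equiv r_H/4\pi$, for which the wave operator is flat. Radii are in Planck units, and we assume
\begin{equation}
g\equiv\frac1{2\pi w_H}=\frac2{r_H}<\frac16 .
\end{equation}
The field $\chi=\sqrt w\,\rho$ is canonically normalized and moves in the potential
\begin{equation}
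U=A'+A^2,\qquad A=\frac{w'}{2w}.
\end{equation}
For the reduced weight $A=-f/2r$ and $U=f(3r^2+r_H^2)/4l^2r^2>0$. For the constant weight both vanish.

States are defined by the Euclidean path integral with $\tau\sim\tau+\beta$, $\beta=1/T$, and an insertion $\exp(\s j\oint\rho\,d\tau)$ that is sent to $x=\infty$. The insertion fixes the flux $w\rho'=j$ at the horizon. It shifts the free field by the static solution
\begin{equation}
j\,k(x),\qquad k(x)=\int_0^x\frac{dx_1}{w}=\frac{x}{w_H}+O(1).
\end{equation}
For $\s=-1$ the fluctuation is integrated along the imaginary direction, as usual for a conformal factor \cite{GHP}. We set
\begin{equation}
\theta=T/T_H,\qquad J=j/T_H .
\end{equation}
The Hartle--Hawking state is $(\theta,J)=(1,0)$ and the Schwarzschild vacuum is $(0,0)$. By $T=0$ we mean any limit point, as a distribution in $x$, for $T\to0$ at fixed $j$. Our bounds will be uniform in $T$, so that such limit points exist near the horizon.

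\section{Behavior of the horizon}

A radial geodesic of energy $E>0$ has $\dot t=E/f$ and $\dot r^2=E^2-f$. The states are symmetric under time reflection, so $\langle T_{tx}\rangle=0$. With $P=\langle T_{xx}\rangle$ and $\Theta=f\langle T^a{}_a\rangle$,
\begin{equation}
\eps=\frac{E^2(2P-\Theta)}{f^2}-\frac Pf . \label{epsP}
\end{equation}
Let $\eps_0$ be its value at $\la=0$, and let $V=fm:\!e^{2\rho}\!:$ be the renormalized interaction density. Define
\begin{equation}
\Delta=\theta^2-1+6\s gJ^2,\qquad s=g\,[\,J+\s(\theta-1)\,].
\end{equation}
We consider three ranges:
\begin{itemize}
\item[(I)] $T>0$, $\s=+1$, $s<1-g\theta$, and any $\la>0$;
\item[(II)] $T>0$, $\s=-1$, $s<1$, and any real $\la$ outside a discrete set that contains $0$ and depends on the state;
\item[(III)] $T=0$, $s<1$, and either $\s\la>0$, or $\s=-1$ and $0<\la<1/eK$, with $K$ given in (\ref{K}).
\end{itemize}
{\it In each of them, as $\dP=r-r_H\to0$,}
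\begin{align}
\eps_0&=\frac{E^2\Delta}{48\pi\dP^2}+O(\dP^{-1}), \label{R1}\\
\eps-\eps_0&=-2\la E^2(1+\s g)\Big[\frac{s}{1-s}+o(1)\Big]\frac{\V}{f^2}+O(\dP^{-1}), \label{R2}\\
\frac{|\V|}{f}&\asymp\begin{cases}\dP^{-s},&T>0,\\ \dP^{-s}\,|\ln\dP|^{2\s g},&T=0.\end{cases} \label{R3}
\end{align}
{\it For $T>0$ the quantity $\dP^{s}\V/f$ has a finite nonzero limit. For the constant weight the term $O(\dP^{-1})$ in (\ref{R2}) is absent.}

Here $\asymp$ means that the ratio lies between two positive constants. We derive these statements in sections 3.1--3.4. Section 3.5 treats the stable theory beyond range (I), and section 3.6 the states with $\Delta=0$. Constants $C$ and $c$ are positive and independent of $x\ge1$. In range (III) they are also independent of $T\le T_1$, for a small fixed $T_1$.

\subsection{Renormalized 2D theory}

Write $z=(\tau,x)$, $x_<=\min(x,x_1)$, and $w_1=w(x_1)$, and similarly for other functions. Let $G_U$ be the Green function of $-\partial_\tau^2-\partial_x^2+U$, with Dirichlet condition at the wall and Neumann condition at $x=\infty$. The free field is $\rho=jk+\sqrt\s\,X$, where $X$ is a real Gaussian field with covariance
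\begin{equation}
G(z,z_1)=G_U(z,z_1)/\sqrt{ww_1}.
\end{equation}
The covariantly subtracted value of $G_U$ at coincident points is
\begin{equation}
\phi(x)=\frac1{2\pi}\ln\frac{\sqrt f\,\sinh 2\pi Tx}{\pi Tl}-D(x),\qquad D=(G_0UG_U)(z,z). \label{phi}
\end{equation}
By the appendix, $D$ and $D'$ are bounded, $D'\to0$ at the horizon, and $D$ has a limit there if $T>0$.

We define $:\!e^{2\rho}\!:$ as the limit of $(a/l)^{\s/\pi w}e^{2\rho_a}$, where $\rho_a$ is the average over a circle of proper radius $a\to0$. The free moments of $V$ are then
\begin{equation}
\EE\prod_iV(z_i)=\prod_i\nu(x_i)\prod_{i<i'}e^{4\s G(z_i,z_{i'})},\qquad \nu=fm\,e^{2jk+2\s\phi/w}. \label{mom}
\end{equation}
The function $\nu$ is integrable at the wall. Put
\begin{equation}
\zeta=2\kappa(1-s),\qquad v=4T/w_H=4g\kappa\theta .
\end{equation}
From (\ref{phi}), as $x\to\infty$,
\begin{equation}
(\ln\nu)'\to-\zeta,\qquad \nu\sim c\,e^{-\zeta x}\ \ (T>0),\qquad \nu\asymp x^{2\s g}e^{-\zeta x}\ \ (T=0). \label{nu}
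\end{equation}

For a weight $u(z)\ge0$ let
\begin{equation}
Z(u)=\EE\exp\Big(-\la\int uV\,d^2z\Big).
\end{equation}
For $\s=+1$ the singularity of $e^{4G}$ has exponent at most $4g<1$. The limit defining $V$ therefore exists in $L^2$ on compact sets, as a positive random measure \cite{HK,RV}. For $\s=-1$ we define $Z(u)$ by its power series in $\la$. Since $G\ge0$, the series is majorized by $\exp(|\la|\int u\nu)$, and it is entire when $s<1$ and $u\le1$.

The interaction multiplies the free partition function by $Z(1)$. With $u_z=e^{4\s G(z,\cdot)}$, a shift of the Gaussian field, or (\ref{mom}) term by term, gives
\begin{equation}
\langle V(z)\rangle=\nu\,\frac{Z(u_z)}{Z(1)},\qquad \langle V(z)V(z_1)\rangle=\nu\nu_1e^{4\s G(z,z_1)}\frac{Z(u_zu_{z_1})}{Z(1)}. \label{corr}
\end{equation}

The stress tensor is the metric variation of the logarithm of the partition function, at fixed $w$, $m$ and $j$. For the static variation $f\,e^{2\omega}\,[d\tau^2+(1+\eta')^2dx^2]$, with $\omega$ and $\eta'$ of compact support and $\eta(0)=0$,
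\begin{equation}
\delta\ln Z_{\rm total}=\beta\int dx\,(\eta'P+\omega\Theta). \label{def}
\end{equation}
The Weyl variation changes only $f$. The stretching $\eta$ is conveniently described in the new flat coordinate $x+\eta$, in which
\begin{equation}
\delta f=-\eta f',\quad \delta m=-\eta m',\quad \delta w=-\eta w',\quad \delta U=-\eta U'-2\eta'U-\eta''A. \label{str}
\end{equation}
Integration by parts gives two rules. A term $\beta\int\eta F\,dx$ contributes $\int_x^\infty F$ to $P$. A term $\beta\int\delta U\,Q\,dx$ contributes
\begin{equation}
-\int_x^\infty U'Q-2UQ+(AQ)' . \label{rule}
\end{equation}

\subsection{Free contribution}

The free partition function has three factors. The first is that of a conformal scalar, whose stress tensor is \cite{CF,LHA}
\begin{equation}
P=\frac{\pi T^2}{6}-\frac{(\partial_rf)^2}{96\pi},\qquad \Theta=-\frac{f\,\partial_r^2f}{24\pi}.
\end{equation}
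For the BTZ metric these give $2P-\Theta=\frac\pi3(T^2-T_H^2)$ exactly. The second factor is $\exp[\s\beta j^2k/2]$, evaluated at the insertion. It gives $P=\s j^2/2w$ and $\Theta=0$.

The third factor is the expectation of $\exp(-\frac12\int U:\!\chi^2\!:)$ for a real conformal scalar $\chi$. The variation of its logarithm is $-\frac12\int\phi\,\delta U-\frac1{8\pi}\int U\,\delta f/f$. Hence $\Theta=-U/4\pi$, which is the known dilaton term of the anomaly \cite{MWZ}. By (\ref{rule}) and one more integration by parts,
\begin{equation}
P=\frac12A^2\phi-\frac12A\phi'-\int_x^\infty U\Big(\frac{\phi'}2-\frac{f'}{8\pi f}\Big)=O(f).
\end{equation}

The sum is $2P-\Theta=\frac\pi3T_H^2\Delta+O(f)$, with $P$ bounded. Since $f=4\pi T_H\dP+O(\dP^2)$, this proves (\ref{R1}). The free trace is bounded and independent of the state.

\subsection{Contribution of the interaction}

By (\ref{A2}), $e^{4\s G}$ is bounded by the $\tau$-independent function
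\begin{equation}
\Gamma(x,x_1)=e^{vx_<}\Big(1+\frac{\pi x_<}{|x-x_1|}\Big)^{4g}\ \ (\s=+1),\qquad \Gamma=1\ \ (\s=-1).
\end{equation}
We shall check in section 3.4 that in ranges (I)--(III)
\begin{equation}
|\V|\le C\nu,\qquad |\langle V(z)V(z_1)\rangle|\le C\nu\nu_1\Gamma . \label{H}
\end{equation}
The condition in (I) is $v<2\zeta$. In (III), $\nu$ decays at a fixed exponential rate larger than $v$ once $T_1$ is small. As $4g<1$, in all three ranges
\begin{equation}
\iint dx\,dx_1\,(1+x)(1+x_1)\,\nu\nu_1\Gamma\le C . \label{B}
\end{equation}

The variation of the interaction factor is
\begin{equation}
\delta\ln Z(1)=-\la\int\delta\ln\nu\,\V+2\s\la^2\iint\delta G\,\langle V(z)V(z_1)\rangle . \label{var}
\end{equation}
For $\s=-1$ this follows by differentiating the series. For $\s=+1$ it is Gaussian integration by parts, which is exact for a mollified field and a compactly supported $\nu$. Both cutoffs are removed by dominated convergence. Indeed $0\le Z(u)\le1$, the expressions below show that $\delta\ln\nu$ is bounded and $|\delta G|\le C(1+G)$, and (\ref{B}) applies. Small deformations preserve $U\ge0$ and $w\ge w_H$, so the bounds are uniform along the deformation.

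A Weyl variation leaves $G$ unchanged and gives the exact trace
\begin{equation}
\Theta_{\rm int}=-2\la\Big(1+\frac{\s}{2\pi w}\Big)\V . \label{Th}
\end{equation}
Under the stretching (\ref{str}),
\begin{align}
\delta\ln\nu&=\Big(1+\frac\s{2\pi w}\Big)\frac{\delta f}f+\frac{\delta m}m+2j\,\delta k-\frac{2\s\phi\,\delta w}{w^2}-\frac{2\s}w(G_U\delta UG_U)(z,z),\nonumber\\
\delta G&=-\frac12\Big(\frac{\delta w}w+\frac{\delta w_1}{w_1}\Big)G-\frac{(G_U\delta UG_U)(z,z_1)}{\sqrt{ww_1}},
\end{align}
where $\delta k=\int_0^x\eta\,w'/w^2$. The first two terms of $\delta\ln\nu$ give
\begin{equation}
P_{\rm int}=\la\int_x^\infty\Big[\Big(1+\frac\s{2\pi w}\Big)\frac{f'}f+\frac{m'}m\Big]\V+P_{\rm rem}. \label{P}
\end{equation}
For the constant weight there are no other terms, and $P_{\rm rem}=0$. We now show that $P_{\rm rem}=O(f)$ for the reduced weight.

The terms with $\delta k$ and $\delta w$ have the form $\beta\int\eta F$. Since $w'=O(f)$, $\phi=O(x)$ and $\oint G\,d\tau_1\le x_1/w_H$, in each of them $|F|$ is at most $Cf$ times one of
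\[
\int_x^\infty\nu,\qquad x\nu,\qquad \nu\int dx_1\,x_1\nu_1\Gamma .
\]
All three are integrable in $x$, so $\int_x^\infty F=O(f)$.

The terms with $\delta U$ add up to $\beta\int\delta U\,Q\,dx$, where
\begin{equation}
Q=2\s\la\int\frac{G_U(z,z_1)^2}{w_1}\langle V(z_1)\rangle-2\s\la^2\iint\frac{G_U(z,z_1)G_U(z,z_2)}{\sqrt{w_1w_2}}\langle V(z_1)V(z_2)\rangle .
\end{equation}
Both $Q$ and $Q'$ are bounded. In the first term, replace one $G_U$ by the $\tau$-independent bound (\ref{A2}), and integrate the other $G_U$, or its derivative, over $\tau_1$ using (\ref{A2}) or (\ref{A3}). What remains is the integral of $\nu_1$ against a polynomial and a logarithm. In the second term use (\ref{H}). The two $\tau$ integrals then factorize, and (\ref{B}) applies. By (\ref{rule}) these terms also contribute $O(f)$.

Since $f'/f=-2\kappa+O(f)$ and $m'=O(f)$, we arrive at
\begin{equation}
(2P-\Theta)_{\rm int}=2\la(1+\s g)\Big[\V-2\kappa\int_x^\infty\V\Big]+O(f). \label{key}
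\end{equation}
For the constant weight the error is $O(f)\,(|\V|+\int_x^\infty|\V|)$.

\subsection{The exponential at the stretched horizon}

It remains to control $R(x)=\V/\nu=Z(u_z)/Z(1)$. For $T>0$, (\ref{A4}) shows that $u_z$ tends to $u_\infty=e^{4\s Tk(x_1)}$ as $x\to\infty$, uniformly for bounded $x_1$.

\medskip\noindent{\it Range (I).} Here $u_z\ge1$, so (\ref{H}) holds with $C=1$. The zero mode $X_0(x)=T\oint X\,d\tau$ is a Brownian motion of variance $Tk(x)$, independent of the other modes. Hence $\EE[V|X_0]=\nu\,e^{2X_0-2Tk}$. With
\begin{equation}
b=\zeta+v/2=2\kappa(1+g-gJ),
\end{equation}
we obtain, for $n\ge1$,
\begin{equation}
\EE\Big[\int_{x_1>n}u_zV\,\Big|\,X_0\Big]\le C\int_n^\infty dx_1\,e^{-bx_1+2X_0(x_1)}\,\Gamma(x,x_1). \label{cond}
\end{equation}
Range (I) is the condition $v<b$, and $X_0(x_1)/x_1\to0$ almost surely. The right side therefore tends to zero as $n\to\infty$, uniformly in $x$. It follows that $\int u_zV$ converges in probability to the finite quantity $\int u_\infty V$. Thus $R\to Z(u_\infty)/Z(1)>0$.

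\medskip\noindent{\it Range (II).} Here $u_z\le1$, and dominated convergence in the series gives $Z(u_z)\to Z(u_\infty)$. Both $Z(1)$ and $Z(u_\infty)$ are entire in $\la$ and equal to $1$ at $\la=0$. Their zeros, together with $\la=0$, form the excluded discrete set. Outside it, $R$ has a finite nonzero limit, and (\ref{H}) follows from the majorant of the series.

\medskip\noindent{\it Range (III).} The volume now diverges, and we need an estimate uniform in $T$. Along $u_t=(1-t)u+t\tilde u$,
\begin{equation}
\frac d{dt}\ln Z(u_t)=-\la\int d^2z\,(\tilde u-u)\,\nu\,\frac{Z(u_tu_z)}{Z(u_t)} . \label{interp}
\end{equation}
If $\s\la>0$, the ratio on the right lies in $[0,1]$ by monotonicity of $Z$ in $u$.

If $\s=-1$ and $\la>0$, we use the Penrose--Ruelle bound for a repulsive gas \cite{Ruelle}, which can be obtained as follows. Put
\begin{equation}
K=\sup_{T\le T_1}4\int_0^\infty k\,\nu\,dx . \label{K}
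\end{equation}
Since $\oint G\,d\tau_1=k(x_<)$, we have $\int(1-u_z)\nu\le K$. Let $M(\la)$ be the supremum of $|Z(uu_z)/Z(u)|$ over $z$ and $0\le u\le1$. As long as no $Z(u)$ vanishes, (\ref{interp}) gives
\[
M\le e^{\la KM},\qquad |\ln Z(u)|\le\la M\int\nu\,d^2z .
\]
At fixed $T$ the functions $Z(u)$ are equicontinuous in $\la$, and $M(0)=1$. The first inequality keeps $M$ from reaching $e$ while $\la<1/eK$. The second then keeps $Z(u)$ away from zero.

In both cases (\ref{H}) holds with $C=e^2$, and
\begin{equation}
|\ln Z(\tilde u)-\ln Z(u)|\le e|\la|\int|\tilde u-u|\,\nu\,d^2z .
\end{equation}
We apply this to the pair $(1,u_z)$ and to $u_z$ at two neighboring points. Using $|u_z-1|\le4G\Gamma$ and $|\partial_xu_z|\le4|\partial_xG|\Gamma$,
\begin{equation}
|\ln R|\le C\int dx_1\,x_1\nu_1\Gamma,\qquad |(\ln R)'|\le C\int dx_1\,\nu_1\Gamma\oint|\partial_xG|\,d\tau_1 .
\end{equation}
The first expression is bounded. The second is bounded and tends to zero as $x\to\infty$: large $x_1$ contribute little by the decay of $\nu$, and bounded $x_1$ contribute little by (\ref{A3}). Both statements are uniform in $T\le T_1$. By Arzel\`a--Ascoli, every limit point at $T=0$ has $R\asymp1$ and $(\ln R)'\to0$.

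\medskip
Together with (\ref{nu}), these three cases prove (\ref{R3}) and show that
\[
\int_x^\infty\V=\frac{1+o(1)}{2\kappa(1-s)}\,\V .
\]
The bracket in (\ref{key}) is therefore $-[s/(1-s)+o(1)]\V$. The term $P_{\rm int}/f$ in (\ref{epsP}) is smaller by a factor $f$. This proves (\ref{R2}).

Consider in particular the setting of \cite{Park}: $\s=-1$, the reduced weight, and $\theta=J=0$. Then $s=g=2/r_H$ and
\begin{equation}
\eps=-\frac{E^2}{48\pi\dP^2}-C(\dP)\,\la E^2\,\dP^{-1-2/r_H}\,|\ln\dP|^{-4/r_H},\qquad C(\dP)\asymp1 . \label{Boul}
\end{equation}
From (\ref{mom}) and (\ref{K}), $K=O(f(r_W)^{1-g})$ as $r_W\to r_H$. The condition $\la<1/eK$ thus holds at $\la=1/8\pi l^2$ whenever the wall is close enough to the horizon. The zero-mode value found in \cite{Park} is $+E^2/32r_H^2\dP^2$, for $l=1$. The full computation confirms the power, but changes the coefficient and its sign.

\subsection{High temperature}

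At first order in $\la$ one has $\V=\nu$, and $s$ grows without bound with $T$ in the stable theory. This would suggest singularities stronger than $\dP^{-2}$, but they do not occur.

Let $\s=+1$, $\la>0$, $T>0$ and $J<1+1/g$. The last condition is $b>0$. It makes $\int V$ finite almost surely, by the argument leading to (\ref{cond}), so the state exists. Outside range (I) we have $v\ge b$, and we claim that
\begin{equation}
\frac{\V}f=\dP^{-s_*+o(1)},\qquad s_*=1-\frac{(1+g-gJ)^2}{4g\theta}<1 . \label{frozen}
\end{equation}
For $J=0$ the change from $s$ to $s_*$ takes place at $T=(r_H+2)T_H/4$. By (\ref{nu}) and the identity $\zeta+(v-b)^2/2v=b^2/2v$, the claim is equivalent to
\begin{equation}
\ln Z(u_z)=-\frac{(v-b)^2}{2v}\,x+o(x). \label{claim}
\end{equation}

For the upper bound we use two results reviewed in section 2.1 of \cite{RV}. The first is Kahane's inequality: at fixed mean density, the expectation of a convex function of the total mass of $V$, of at most polynomial growth, can only increase when the covariance is increased pointwise. The second is that, for the covariance $\gamma^2\ln_+(1/d)$ with $\gamma^2<4$, where $d$ is the distance, the mass of a disc has finite negative moments of all orders.

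Keep only the part of $\int u_zV$ in a small disc of fixed radius inside $x+1\le x_1\le x+2$. There $u_z\ge c\,e^{vx}$ by (\ref{A4}), and $\nu\ge c\,e^{-\zeta x}$. By (\ref{A2}), on this disc
\[
4G\le vx+C\ln(1+x)+4g\ln(1/d).
\]
The right side is the covariance of a fixed logarithmic field plus an independent Gaussian constant. Kahane's inequality and $e^{-t}\le C_qt^{-q}$ give, for $q\ge0$,
\[
\ln Z(u_z)\le-q(v-\zeta)x+\tfrac12q(q+1)vx+o(x)=\big[-q(v-b)+\tfrac12q^2v\big]x+o(x).
\]
The choice $q=(v-b)/v$ gives the upper bound in (\ref{claim}).

For the lower bound let $\alpha=v-b+\epsilon$ with $0<\epsilon<b$, and shift $X_0(x_1)$ by $-\frac12\alpha w_Hk(x_<)$. The Cameron--Martin factor of this shift is
\[
\exp\Big[\frac{2\alpha}vX_0(x)-\frac{\alpha^2x}{2v}+O(1)\Big].
\]
After the shift, the integrand of (\ref{cond}) acquires a factor of order $e^{-\alpha x_<}$. It is then at most
\[
C\,e^{-\epsilon x_1+2X_0(x_1)}\big(1+\pi x_1/|x-x_1|\big)^{4g}.
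\]
So the conditional mean of $\int u_zV$ is bounded by an almost surely finite $\Lambda(X_0)$ that does not depend on $x$. By Jensen's inequality, the conditional mean of $\exp(-\la\int u_zV)$ is at least $e^{-\la\Lambda}$. Since $X_0(x)=o(x)$ almost surely, $\ln Z(u_z)\ge-\alpha^2x/2v-o(x)$. Letting $\epsilon\to0$ proves (\ref{claim}).

The derivation of (\ref{Th}), and of (\ref{P}) for the constant weight, involves only a bounded change of $\ln\nu$ at fixed $G$, and remains valid here. Thus the interaction part of the trace scales as $\dP^{-s_*+o(1)}$ for both weights. For the constant weight, moreover,
\[
|\eps-\eps_0|\le\dP^{-1-s_*+o(1)}=o(\dP^{-2}).
\]

\subsection{States made singular by the interaction}

On the curve $\Delta=0$ the leading term of (\ref{R1}) vanishes. On its half $J>0$ we have $s>0$, because $6g<1$. For $\s=+1$,
\[
J=\sqrt{(1-\theta^2)/6g}>1-\theta,
\]
and for $\s=-1$,
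\[
\theta=\sqrt{1+6gJ^2}<1+J .
\]
Hence, for those of these states that lie in ranges (I)--(III), and for either weight, {\it the interaction term (\ref{R2}) dominates the entire free energy density}. An example is the stable theory at $T=0$ and $J=(6g)^{-1/2}$, where $s=(3r_H)^{-1/2}-2/r_H$.

For the constant weight more can be said. By section 3.2, every state with $\Delta=0$ has exactly the free Hartle--Hawking stress tensor, and $\eps_0=1/24\pi l^2$. The interaction removes this degeneracy:

\medskip\noindent{\it In the stable theory with constant weight, for every $\la>0$ and among all states with $\theta\ge0$ and $J<1+1/g$, the energy density $\eps$ is bounded at the horizon if and only if $(\theta,J)=(1,0)$.}

\medskip
If $\Delta\ne0$, sections 3.4 and 3.5 show that $\eps\sim E^2\Delta/48\pi\dP^2$. If $\Delta=0$, then $\theta\le1$ and $|gJ|<1/6$. Hence $-1/3<s<1/6$, and the state is in range (I) or (III). The equations $\Delta=s=0$ give either $\theta=1$ or $6g(1-\theta)=1+\theta$, and the latter is impossible. For every other state on the curve, (\ref{R2}) and (\ref{R3}) show that $\eps$ diverges.

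It remains to treat $(\theta,J)=(1,0)$. The coordinate $\xi=e^{-\kappa(x+i\tau)}$ maps the half-cylinder to the unit disc, on which
\[
G=g\ln\Big|\frac{1-\xi\bar\xi_1}{\xi-\xi_1}\Big|,\qquad \nu\,d\tau\,dx=n(\xi)\,d^2\xi .
\]
Here $n$ is $(1-|\xi|^2)^{2g}$ times a smooth positive function of $|\xi|^2$. The map $\psi(\xi_1)=(\xi_1+\xi)/(1+\bar\xi\xi_1)$ preserves $G$ and sends $0$ to $\xi$. Changing variables by $\psi$,
\begin{equation}
Z(u_z)=Z\Big(|\xi_1|^{-4g}\,\frac{n(\psi(\xi_1))\,|d\psi/d\xi_1|^2}{n(\xi_1)}\Big).
\end{equation}
For small $|\xi|$ the last factor is bounded above and below, and its derivatives in $\xi$ are bounded uniformly in $\xi_1$. So $Z(u_z)$ is smooth in $\xi$. It depends only on $|\xi|$, and therefore equals a constant plus $O(|\xi|^2)$. Thus $\V=cf+O(f^2)$. Equations (\ref{Th}) and (\ref{P}) now give $P_{\rm int}=O(f)$ and $(2P-\Theta)_{\rm int}=O(f^2)$, so $\eps$ is bounded.

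\section{Conclusion}

We have computed the infalling energy density in the reduced BTZ theory with all modes and without truncating the interaction. The $\dP^{-2}$ behavior found in \cite{Park} is present, but it is a property of the state and survives at $\la=0$. The interaction gives the weaker singularity $\dP^{-1-s}$, and for $s>0$ it also makes the trace diverge, which never happens in the free theory. On the curve $\Delta=0$ this singularity can be the leading one. In this precise sense an interaction can make the horizon unsmooth.

The background has been held fixed, and nothing here shows that the singular states are produced in collapse. The timelike theory is defined by a contour rotation, and at $T=0$ with $\la>0$ our treatment of it needs $\la<1/eK$. For the reduced weight, two statements are weaker than for the constant weight. Beyond range (I) we have determined only the trace, and in the Hartle--Hawking state we have not proved that $\eps$ is bounded.

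One direction for further work is to close these gaps. Another is the Unruh state, which carries a flux and is not accessible to the static Euclidean method. It would also be interesting to know whether a $\dP^{-1-s}$ singularity survives backreaction.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Bounds on the Green function}

For $U=0$, with $\bar\tau=\tau-\tau_1\in[-\beta/2,\beta/2]$ and $d=|x-x_1+i\bar\tau|$,
\begin{equation}
G_0=\frac1{2\pi}\ln\left|\frac{\sinh\pi T(x+x_1+i\bar\tau)}{\sinh\pi T(x-x_1+i\bar\tau)}\right| .
\end{equation}
Put $a=\pi Tx_<$ and $y=\pi T(|x-x_1|+i\bar\tau)$. The modulus above equals $|e^{2a}+(\coth y-1)\sinh2a|$. We have $\sinh2a\le2ae^{2a}$ and $|\coth y-1|\le1/|\sinh y|\le\pi/2|y|$. Since $U\ge0$, the maximum principle then gives
\begin{equation}
0\le G_U\le G_0\le Tx_<+\frac1{2\pi}\ln\Big(1+\frac{\pi x_<}d\Big),\qquad \oint G_0\,d\tau_1=x_< . \label{A2}
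\end{equation}

Let $p_a$ be the $\beta$-periodization of $a/\pi(a^2+\bar\tau^2)$. It has unit mass and satisfies $|\partial_ap_a|\le p_a/a$, and
\[
2\,\partial_xG_0=p_{x+x_1}-{\rm sgn}(x-x_1)\,p_{|x-x_1|}.
\]
Hence $\oint|\partial_xG_0|\,d\tau_1$ is at most $1$, and for $x>x_1$ it is at most $\frac12\ln\frac{x+x_1}{x-x_1}$. The identity $G_U=G_0-G_0UG_U$ adds at most $\int dx_2\,x_2U(x_2)\oint|\partial_xG_0(z,z_2)|\,d\tau_2$. As $U$ decays exponentially,
\begin{equation}
\oint|\partial_xG_U|\,d\tau_1\le C,\qquad \oint|\partial_xG_U|\,d\tau_1\to0\quad(x\to\infty,\ x_1\text{ bounded}), \label{A3}
\end{equation}
uniformly in $T$. The same holds for $G$, because $w'=O(f)$.

The zero Fourier mode of $G$ is $Tk(x_<)$. By the maximum principle, the mode of $G_U$ with frequency $\omega_n=2\pi nT\ne0$ lies between $0$ and $Te^{-|\omega_n||x-x_1|}/2|\omega_n|$. Summing over $n$,
\begin{equation}
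|G-Tk(x_<)|\le-g\ln\big(1-e^{-2\pi T|x-x_1|}\big). \label{A4}
\end{equation}

Finally, in $D=(G_0UG_U)(z,z)$ and in $D'$, bound one undifferentiated factor by (\ref{A2}) with $d\ge|x-x_1|$. Integrate the other factor over $\tau_1$, using (\ref{A2}) or (\ref{A3}). This shows that $D$ and $D'$ are bounded and that $D'\to0$, uniformly for bounded $T$. For $T>0$, (\ref{A4}) and dominated convergence give a limit for $D$. The same estimate with $|\delta U|$ in place of $U$, together with the Cauchy--Schwarz inequality, shows that $G_U\delta UG_U$ is bounded.

\begin{thebibliography}{99}
\bibitem{STU} L. Susskind, L. Thorlacius and J. Uglum, Phys. Rev. D 48 (1993) 3743.
\bibitem{BPZ} S. L. Braunstein, S. Pirandola and K. \.Zyczkowski, Phys. Rev. Lett. 110 (2013) 101301.
\bibitem{AMPS} A. Almheiri, D. Marolf, J. Polchinski and J. Sully, JHEP 02 (2013) 062.
\bibitem{Park} I. Y. Park, ``Indication for unsmooth horizon induced by quantum gravity interaction,'' arXiv:1401.1492.
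\bibitem{Park2} I. Y. Park, ``Reduction of BTZ spacetime to hypersurfaces of foliation,'' arXiv:1311.4619.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. 69 (1992) 1849.
\bibitem{CF} S. M. Christensen and S. A. Fulling, Phys. Rev. D 15 (1977) 2088.
\bibitem{LHA} D. J. Loranz, W. A. Hiscock and P. R. Anderson, Phys. Rev. D 52 (1995) 4554.
\bibitem{Akh} E. T. Akhmedov et al., ``Heating up an environment around black holes and inside de Sitter space,'' arXiv:2010.10877.
\bibitem{Em} S. Emelyanov, ``Near-horizon physics of an evaporating black hole: One-loop effects in the $\lambda\Phi^4$-theory,'' arXiv:1608.05318.
\bibitem{DB} D. V. Diakonov and K. V. Bazarov, ``Thermal loops in the accelerating frame,'' arXiv:2301.07478.
\bibitem{NP} A. J. Nurmagambetov and I. Y. Park, arXiv:1804.02314 and arXiv:1909.10054.
\bibitem{NY} K. Nomura and D. Yoshida, ``Profiles of chiral symmetry breaking in black hole vacua,'' arXiv:2612.41941.
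\bibitem{Zas} O. B. Zaslavskii, ``Two-dimensional dilaton gravity and spacetimes with finite curvature at the horizon away from the Hawking temperature,'' hep-th/9911077.
\bibitem{HK} R. H\o egh-Krohn, Commun. Math. Phys. 21 (1971) 244.
\bibitem{RV} R. Rhodes and V. Vargas, ``Gaussian multiplicative chaos and applications: a review,'' arXiv:1305.6221.
\bibitem{Chat} S. Chatterjee, ``Exact calculations beyond charge neutrality in timelike Liouville field theory,'' arXiv:2601.19097.
\bibitem{BW} G. Baverez and M. D. Wong, ``Fusion asymptotics for Liouville correlation functions,'' arXiv:1807.10207.
\bibitem{GHP} G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B 138 (1978) 141.
\bibitem{MWZ} V. Mukhanov, A. Wipf and A. Zelnikov, Phys. Lett. B 332 (1994) 283.
\bibitem{Ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous Results}, Benjamin (1969), chapter 4.
\end{thebibliography}

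\end{document}
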